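\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemm}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{theo}{Theorem}

\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\eps}{\varepsilon}

\title[Sharp symmetry of bound and antibound states]
{Sharp symmetry of bound and antibound states\\
in the semiclassical limit\\ for arbitrary bounded potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a bounded compactly supported potential on a half-line. If
$V$ keeps a sign, either one, near the endpoint of its support, we show
that the eigenvalues and the purely imaginary resonances of
$-h^2\partial_x^2+V(x)$ are symmetric up to $e^{-(2S-o(1))/h}$, where
$S>0$ is the Agmon distance from the endpoint to the nearest well. The
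exponent is optimal. Without any assumption on $V$, the same estimate
holds for all but $o(1/h)$ of the states, and $o(1/h)$ is optimal even
for smooth potentials.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the purely imaginary resonances of the operator
$$
P(h)=-h^2\partial_x^2+V(x)
$$
on $(-\infty,B]$ as $h\to0$. The potential is real, bounded, measurable
and supported in $[0,B]$. We place the origin at the endpoint of the
support, so that
\begin{equation}\label{e:origin}
\int_0^\eta|V|\,dx>0\quad\text{for all }\eta>0.
\end{equation}
At $B$ we impose the Neumann condition; the Dirichlet condition may be
used instead throughout.

The resolvent $(P(h)-\lambda^2)^{-1}$ continues meromorphically from
$\Imag\lambda>0$ to $\mathbb C$, and its poles are the
\textbf{resonances}; see \cite[Chapter~2]{DZ}. Those on the imaginary
axis are described by the equation
\begin{equation}\label{e:equation}
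(P(h)+k^2)u=0.
\end{equation}

\begin{defi}
Let $k>0$, and let $u\ne0$ satisfy \eqref{e:equation} and the boundary
condition at $B$. We call $k$ a \textbf{bound state} if $hu_x=ku$ at
$x=0$, an \textbf{antibound state} if $hu_x=-ku$ there, and a
\textbf{Neumann eigenvalue} if $u_x=0$ there. Numbers of these three
kinds are called \textbf{states}.
\end{defi}

Bound states correspond to poles at $ik$, and antibound states to poles
at $-ik$. Bindel and Zworski \cite{BZ} discovered that the two families
agree up to $e^{-\delta/h}$, in the range $k\ge Ch$, when the support of
$V$ ends with a rectangular barrier. Dyatlov and Ghosh \cite{DG} treated
piecewise continuous potentials satisfying the bump condition
\begin{equation}\label{e:bump}
V>0\text{ on }(0,A]\text{ for some }A>0.
\end{equation}
They proved that, on compact subintervals of $(0,\infty)$, every Neumann
eigenvalue is within $Ce^{-\delta/h}$ of a bound and of an antibound
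state, and that every bound or antibound state is that close to a
Neumann eigenvalue. The exponent $\delta$ in their proof is essentially
$kA$. As far as we know, this is the most general result to date.

We find the optimal exponent and determine what survives when
\eqref{e:bump} is dropped. For $k\ge0$ put
$$
\begin{gathered}
x_*(k)=\max\{x\in[0,B]: V+k^2\ge0\text{ a.e.\ on }(0,x)\},\\
S(k)=\int_0^{x_*(k)}\sqrt{V+k^2}\,dx,\qquad
\kappa=\inf\{k>0:S(k)>0\}.
\end{gathered}
$$
The nondecreasing function $S$ is the Agmon distance from the origin to
the nearest well at energy $-k^2$. If $V(0+)$ exists, then
$\kappa^2=\max(0,-V(0+))$; in particular $\kappa=0$ for every continuous
potential. If $V\ge0$ near the origin, then $S(0)>0$.

\begin{defi}
An \textbf{$\eps$-triple} consists of a bound state $k_+$, a Neumann
eigenvalue $k_0$ and an antibound state $k_-$ whose mutual distances are
at most
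$$
e^{-(2S(k)-\eps)/h},\qquad k=\min(k_+,k_0,k_-).
$$
\end{defi}

\begin{theo}\label{t:sign}
Suppose that $V\ge0$ a.e.\ near the origin, or that $V\le0$ a.e.\ near
the origin. Fix $\eps>0$ and $c>\kappa$. Then for small $h$:

1. There are disjoint $\eps$-triples which contain every state in
$[c,\infty)$. They satisfy $k_+<k_0<k_-$ in the first case and
$k_-<k_+<k_0$ in the second.

2. In the first case there are disjoint $\eps$-triples which contain
all bound states, all Neumann eigenvalues, and all antibound states
larger than $e^{-(2S(0)-\eps)/h}$.
\end{theo}

Under \eqref{e:bump} we have $S(k)>kA$, so Theorem~\ref{t:sign} more
than doubles the exponent of \cite{DG} and extends the result to the
whole range of $k$. The new exponent cannot be improved for any of these
potentials:

\begin{theo}\label{t:sharp}
Fix $\eps,K>0$. The following hold for small $h$.

1. Let $V$ be as in Theorem~\ref{t:sign}, and fix $\kappa<k_1<k_2$ with
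$k_2^2<-\essinf V$. One of the triples constructed in
Theorem~\ref{t:sign} lies in $(k_1,k_2)$ and has
$|k_+-k_-|\ge e^{-(2S(k_2)+\eps)/h}$.

2. Let $V$ be any potential such that $\{V<-k^2\}$ is an interval,
possibly empty, for each $k>0$. Then every bound state $k_+\le K$ and
every antibound state $k_-\le K$ satisfy
$$
|k_+-k_-|\ge e^{-(2S(k)+\eps)/h},\qquad k=\max(k_+,k_-).
$$
\end{theo}

By part~2, a single well has no exponential symmetry below $\kappa$.
Above $\kappa$, almost all states are symmetric whatever the potential:

\begin{theo}\label{t:general}
Let $V$ be arbitrary, and fix $\eps>0$ and $K>\kappa$. There are
disjoint $\eps$-triples which contain all but $o(1/h)$ of the states in
$(\kappa,K]$.
\end{theo}

For comparison, Weyl's law shows that the number of bound states in
$(\kappa,K]$ is of order $1/h$ whenever $\kappa^2<-\essinf V$. One might
hope that there are no exceptions at all, at least for smooth $V$. This
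is false, and $o(1/h)$ is the best possible bound:

\begin{theo}\label{t:example}
Let $\omega(h)>0$ tend to zero as $h\to0$. There exist $B$, a potential
$V\in C^\infty((-\infty,B])$ with $S\ge1$ on $[1,2]$, a constant $c>0$
and a sequence $h_j\to0$ with the following property. For $h=h_j$, the
interval $[1,2]$ contains at least $\omega(h)/h$ bound states at
distance $\ge ch$ from all antibound states, and at least $\omega(h)/h$
antibound states at distance $\ge ch$ from all bound states.
\end{theo}

Theorem~\ref{t:sign} bears on two numerical observations. In \cite{BZ},
states with large $k$ were seen to be symmetric even without a barrier,
which agrees with the role of $\kappa$. In \cite[Figure~1]{DG}, symmetry
appears to fail for a continuous spline violating \eqref{e:bump}. Such a
potential keeps a sign near the endpoint and has $\kappa=0$, so it is in
fact exponentially symmetric on each $[c,\infty)$. However, if
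$V\sim-\gamma x$ at the origin, then $S(k)\sim2k^3/(3\gamma)$, and the
effect is weak for small $k$.

Resonances in one dimension were counted by Regge \cite{R}, Zworski
\cite{Z} and Froese \cite{F}, among others; \cite{Z} also contains a
smooth potential with infinitely many antibound states. Hitrik \cite{Hi}
excluded antibound states for positive potentials and small $h$, and
Simon \cite{Si} showed that on the half-line an odd number of antibound
states separates any two bound states.

The whole line is discussed in \cite{BZ} for rectangular barriers and in
\cite{DG} for even potentials. There, a bound (antibound) state is a
$k>0$ for which \eqref{e:equation} has a nonzero solution with
$hu_x=\pm ku$ at $0$ and $hu_x=\mp ku$ at $B$, with the upper (lower)
signs. Our method applies to it as well:

\begin{theo}\label{t:line}
Consider $P(h)$ on $\mathbb R$, with $0,B\in\supp V\subset[0,B]$. Let
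$\widehat S$ be the minimum of the functions $S$ for $V(x)$ and
$V(B-x)$, and let $\hat\kappa=\inf\{k>0:\widehat S(k)>0\}$. Fix
$0<\eps<1$ and $c,K>\hat\kappa$. All but $o(1/h)$ of the bound and
antibound states in $(\hat\kappa,K]$ belong to disjoint pairs with
$$
|k_+-k_-|\le e^{-(2\widehat S((1-\eps)k_+)-\eps)/h}.
$$
If $V$ keeps a sign near each endpoint, then for small $h$ there are
such pairs containing every bound and antibound state in $[c,\infty)$.
\end{theo}

The proofs go as follows. As in \cite{BZ,DG}, we use the monotonicity in
$k$ of the polar angle of the solution satisfying the condition at $B$,
but we read this angle at the origin. It turns with speed about
$e^{2S/h}$ unless it is close to one direction, that of the solution
which decays through the barrier (Lemma~\ref{l:mass}). If that direction
is not exponentially close to the antibound one, the angle passes the
three boundary conditions in quick succession (Lemma~\ref{l:angle}). A
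sign condition on $V$ always keeps the two directions apart
(Lemma~\ref{l:edge}). For general $V$, we show that they are apart at
most states (Lemma~\ref{l:good}). The key is Lemma~\ref{l:weyl}, a
semiclassical counterpart of the counting theorem of \cite{Z}, which
says that resonances are asymptotically distributed symmetrically under
$k\mapsto-k$. (For Weyl laws with randomly perturbed potentials, see
Sj\"ostrand \cite{Sj}.) In Theorem~\ref{t:example} we make the two
directions cross at many bound states at once.

Section~2 contains the facts about ordinary differential equations and
subharmonic functions that we need, and Section~3 the proofs of the
theorems.

\section{Preliminaries}

We write $\mu=\|V\|_\infty^{1/2}$ and $Q=V+k^2$. A \emph{solution} is a
nonzero solution of \eqref{e:equation} on $[0,B]$, where $k$ may be
complex. Constants, and the meaning of ``small $h$'', depend only on
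$V$, $B$ and the parameters declared fixed.

\begin{defi}
Put $L(u)=(|u|^2+|hu_x|^2)^{1/2}$. For a real solution, define the angle
$\theta(u)$ by $u=L(u)\cos\theta(u)$, $-hu_x=L(u)\sin\theta(u)$. For
$k\in\mathbb C$, put
$$
\Lambda_{x,y}(k)=\int_x^y\Real\sqrt{V(x')+k^2}\,dx',
$$
where the root has nonnegative real part.
\end{defi}

On an interval where $Q\ge0$, the square of a real solution is convex,
and so is any nonnegative solution. The first lemma is a version of the
WKB and Agmon estimates which requires no regularity.

\begin{lemm}\label{l:growth}
Fix $\eps,K>0$. For small $h$, all $|k|\le K$, all $0\le x\le y\le B$
and every solution $u$:

1. $|h\log L(u)(y)-h\log L(u)(x)|\le\Lambda_{x,y}(k)+\eps$.

2. If $k$ and $u$ are real, $Q\ge0$ on $[x,y]$, $y-x\ge h$, and
$uu_x\ge0$ at $x$, then
$|u(y)|\ge e^{(\Lambda_{x,y}(k)-\eps)/h}L(u)(x)$. If instead $uu_x\le0$
at $y$, then $|u(x)|\ge e^{(\Lambda_{x,y}(k)-\eps)/h}L(u)(y)$.
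\end{lemm}
\begin{proof}
Take $\eta>0$ and a real step function $\widetilde V$ such that
$D=|V-\widetilde V|$ has integral at most $\eta^2$ over $[0,B]$. Put
$p=(|\widetilde V+k^2|+\eta^2)^{1/2}$.

1. Away from the jumps of $p$, the function $E=p^2|u|^2+|hu_x|^2$
satisfies
$$
|hE_x|=\big|2\Real\big((p^2+Q)u\,\overline{hu_x}\big)\big|
\le\frac{|p^2+Q|}{p}E.
$$
Since $\big||z|+z\big|=2|z|^{1/2}\Real\sqrt z$ and
$|\Real\sqrt z-\Real\sqrt{z'}|\le|z-z'|^{1/2}$, we have
$$
\frac{|p^2+Q|}{2p}\le\Real\sqrt Q+D^{1/2}+\frac\eta2+\frac D{2\eta}.
$$
The last three terms have integral $O(\eta)$. The jumps of $p$, and the
comparison of $E$ with $L(u)^2$, cost a factor independent of $h$ and
$k$. It remains to take $\eta$ small.

2. By reflection it suffices to prove the first statement. We may assume
that $u,u_x\ge0$ at $x$, and hence on $[x,y]$. Since
$Q/p\ge2\sqrt Q-p$ and $|p-\sqrt Q|\le\eta+D^{1/2}$,
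$$
h(pu+hu_x)_x=p\,hu_x+\frac Qp\,pu
\ge\big(\sqrt Q-\eta-D^{1/2}\big)(pu+hu_x).
$$
Integrate over $[x,y-h]$ as in part~1, and note that
$u(y)\ge(u+hu_x)(y-h)\ge L(u)(y-h)$ by convexity.
\end{proof}

For $0<A\le x_*(k)$, let $f_A$ be the solution with $f_A(0)=1$ and
$f_A(A)=0$. It is nonnegative, decreasing and convex on $[0,A]$, so
\begin{equation}\label{e:N}
N_A(k):=-h\partial_xf_A(0)\ge h/B.
\end{equation}
The difference $N_A(k)-k$ measures how far $f_A$ is from satisfying the
antibound condition. Below, $\sigma$ denotes a sign.

\begin{lemm}\label{l:edge}
Fix $\eps,K,A_0>0$, and suppose that $\sigma V\ge0$ on $[0,A_0]$. For
small $h$ and all $k\ge0$ with $x_*(k)\ge A_0$:

1. If a solution $f$ with $f(0)=1$ is nonnegative and nonincreasing on
$[0,A_0]$, then
$$
\sigma(-hf_x(0)-k)\ge\frac1{2h}\int_0^{A_0}|V|fe^{-kx/h}\,dx>0.
$$

2. If $k\le K$ and $A_0\le A\le x_*(k)$, then
$\sigma(N_A(k)-k)\ge e^{-\eps/h}$.
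\end{lemm}
\begin{proof}
1. Integrating $h\partial_x((hf_x+kf)e^{-kx/h})=Vfe^{-kx/h}$ gives
$$
h(-hf_x(0)-k)=\int_0^{A_0}Vfe^{-kx/h}\,dx-h(hf_x+kf)(A_0)\,e^{-kA_0/h}.
$$
By convexity, $|f_x(A_0)|\le2f(A_0/2)/A_0$. Also $f(A_0)\le f(A_0/2)$
and $ke^{-kA_0/(2h)}\le2h/A_0$. The last term is therefore at most
$$
\frac{4h^2}{A_0}f(A_0/2)e^{-kA_0/(2h)}
\le\frac{4h^2}{A_0\int_0^{A_0/2}|V|}\int_0^{A_0}|V|fe^{-kx/h}\,dx
$$
in modulus. The claim follows from \eqref{e:origin}.

2. Put $m=\mu+K$. By the maximum principle,
$$
f_A(x)\ge\frac{\sinh(m(A-x)/h)}{\sinh(mA/h)}\ge\frac12e^{-mx/h}
\quad\text{for }0\le x\le A_0/2.
$$
Part~1 gives
$\sigma(N_A-k)\ge(4h)^{-1}e^{-2m\eta/h}\int_0^\eta|V|$ for
$\eta\le A_0/2$. Fix $\eta<\eps/(2m)$ and use \eqref{e:origin}.
\end{proof}

For $k>0$ define the two sets of angles
$$
\Sigma_+(k)=[-\arctan k,\arctan k]+\pi\mathbb Z,\qquad
\Sigma_-(k)=[\arctan k-\pi,0]+\pi\mathbb Z.
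$$
Each contains the angles of all three boundary conditions at the origin.

\begin{lemm}\label{l:mass}
Fix $\eps,K,A_0>0$ and let $h$ be small. Suppose that $0<k\le K$,
$A_0\le A\le x_*(k)$ and $\sigma(N_A(k)-k)\ge e^{-\eps/h}$. If $u$ is a
real solution with $\theta(u)\in\Sigma_\sigma(k)$ at $x=0$, then
$$
\int_0^Au^2\,dx\ge h\,e^{(2\Lambda_{0,A}(k)-3\eps)/h}L(u)(0)^2.
$$
\end{lemm}
\begin{proof}
Normalize $L(u)(0)=1$ and write $\theta=\theta(u)(0)$, $N=N_A(k)$. Let
$s$ be the solution with $s(0)=0$, $hs_x(0)=1$. Then
$$
u=(\cos\theta)f_A+(N\cos\theta-\sin\theta)s.
$$
We claim that $|N\cos\theta-\sin\theta|\ge e^{-\eps/h}/C$. If
$\sigma=+$, this follows from $|\tan\theta|\le k$. If $\sigma=-$, then
$h/B\le N\le k-e^{-\eps/h}$ by \eqref{e:N}, so $\arctan N$ is at
distance at least $e^{-\eps/h}/C$ from $\Sigma_-(k)$. Then use
$|N\cos\theta-\sin\theta|\ge|\sin(\arctan N-\theta)|$.

By Lemma~\ref{l:growth}, $s(A)\ge e^{(\Lambda_{0,A}-\eps/4)/h}$, which
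bounds $|u(A)|$ from below. Finally,
$hu(A)^2\le C\int_{A-h}^Au^2$, because rescaling $[A-h,A]$ to unit
length gives an equation with bounded coefficients.
\end{proof}

\begin{lemm}\label{l:angle}
Let $\Theta$ be a real $C^1$ function on a compact interval
$I\subset(0,\infty)$. Suppose that $\Theta'>1$ on
$F_\sigma=\{k\in I:\Theta(k)\in\Sigma_\sigma(k)\}$. All roots in $I$ of
the three conditions
\begin{equation}\label{e:three}
\Theta+\arctan k\in\pi\mathbb Z,\qquad\Theta\in\pi\mathbb Z,\qquad
\Theta-\arctan k\in\pi\mathbb Z
\end{equation}
lie in $F_\sigma$. A component $F$ of $F_\sigma$ has length at most
$\pi/\min_F\Theta'$ and contains at most one root of each condition. If
$F$ contains no endpoint of $I$, then it contains roots $k_+,k_0,k_-$ of
the three conditions, in that order of naming, and $F=[k_+,k_-]$ for
$\sigma=+$, while $F=[k_-,k_0]$ for $\sigma=-$.
\end{lemm}
\begin{proof}
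On $F$ we have $\alpha\le\Theta-m\pi\le\beta$ for a single integer $m$,
where $(\alpha,\beta)$ is $(-\arctan k,\arctan k)$ or
$(\arctan k-\pi,0)$. So $\Theta$ varies by less than $\pi$ on $F$. Each
function in \eqref{e:three} increases strictly on $F$ and can take only
one value in $\pi\mathbb Z$ there. At an endpoint of $F$ interior to
$I$, one of the two inequalities is an equality. Since
$\Theta'>1\ge|\alpha'|,|\beta'|$, it is the first at the left endpoint
and the second at the right one. This gives two roots, and the
intermediate value theorem gives the third.
\end{proof}

Finally, we recall the compactness theorem for subharmonic functions
\cite[Theorem~4.1.9]{Ho}. A sequence $v_j$ of subharmonic functions on
$\mathbb C$ which is locally uniformly bounded above either tends to
$-\infty$ locally uniformly, or has a subsequence converging in
$L^1_{\rm loc}$ to a subharmonic function $v$. Along this subsequence,
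$\limsup v_j\le v$ at every point.

\section{Proofs of the theorems}

Let $\phi(x,k)$ be the solution with $(\phi,h\phi_x)=(1,0)$ at $x=B$, or
$(0,-1)$ in the Dirichlet case. Define
$$
J_\pm(k)=\pm k\phi(0,k)-h\phi_x(0,k),\qquad
M(k)=-\frac{h\phi_x(0,k)}{\phi(0,k)}.
$$
The functions $J_\pm$ are entire, and $J_-(k)=J_+(-k)$. For real $k$,
let $\Theta(k)$ be a continuous branch of $\theta(\phi)$ at $x=0$, so
that $M=\tan\Theta$. The conditions \eqref{e:three} describe bound
states ($M=-k$, $J_+=0$), Neumann eigenvalues ($M=0$) and antibound
states ($M=k$, $J_-=0$), respectively. Integrating
$h^2(\phi\phi_{xk}-\phi_x\phi_k)_x=2k\phi^2$ gives the formulas used in
\cite{BZ,DG}:
\begin{equation}\label{e:speed}
\Theta'(k)=\frac{2k}{hL(\phi)(0)^2}\int_0^B\phi^2\,dx,\qquad
M'(k)=\frac{2k}{h\phi(0)^2}\int_0^B\phi^2\,dx.
\end{equation}
As $\Theta$ increases, bound states and Neumann eigenvalues interlace.
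They lie in $(0,\mu]$, and comparison with a constant potential shows
that there are $O(1/h)$ of them. By self-adjointness, the zeros of $J_+$
in $\Real k>0$ are exactly the bound states. They are simple, since
\begin{equation}\label{e:simple}
J_+'(b)=\phi(0,b)(1+M'(b))\quad\text{at a bound state }b.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:sign}]
Let $\sigma$ be the sign of $V$ near the origin. For part~1 we may
assume $c\le\mu+1$, and we fix $c'\in(\kappa,c)$; for part~2 put $c'=0$.
We may assume $\eps<S(c')$. Fix $0<A_0\le x_*(c')$ with $\sigma V\ge0$
on $[0,A_0]$.

For $k>\mu$ the function $\phi$ is positive and decreasing on $[0,B)$,
so Lemma~\ref{l:edge} gives $\sigma(M-k)>0$. Hence all states lie in
$(0,\mu]$. For $c'\le k\le\mu+1$, apply Lemmas~\ref{l:edge}
and~\ref{l:mass} with $A=x_*(k)$ and with $\eps/4$ in place of $\eps$.
By \eqref{e:speed},
\begin{equation}\label{e:fast}
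\Theta(k)\in\Sigma_\sigma(k)\ \Longrightarrow\
\Theta'(k)\ge2k\Gamma(k),\qquad\Gamma(k)=e^{(2S(k)-3\eps/4)/h}.
\end{equation}
The function $\Gamma$ is nondecreasing and exponentially large.

1. Apply Lemma~\ref{l:angle} on $I=[c',\mu+1]$. A component of
$F_\sigma$ with left endpoint $k$ has length at most
$\pi/(2c'\Gamma(k))\le e^{-(2S(k)-\eps)/h}$. The components meeting
$[c,\mu]$ thus avoid the endpoints of $I$, and they give the required
triples.

2. Let $(k',k'')$ be a component of the bounded open set
$\mathcal O=\{k>0:|M(k)|<k\}$. On it,
$M'\ge\Theta'\ge2k\Gamma(k')$. Therefore $M(k'')=k''$, $M(k')=\pm k'$,
and
$$
k''-M(k')\ge\Gamma(k')\big((k'')^2-(k')^2\big).
$$
If $M(k')=-k'<0$, then $k''-k'\le1/\Gamma(k')$. In this case $k'$, $k''$
and the unique zero of $M$ between them form an $\eps$-triple. If
$M(k')=k'$, then $k''\le1/\Gamma(0)$, and the component contains no
Neumann eigenvalue.

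Every Neumann eigenvalue lies in $\mathcal O$, and every bound state is
the left endpoint of a component. At an antibound state $k>1/\Gamma(0)$
we have $M'>1$ by \eqref{e:fast}. So it is the right endpoint of a
component, necessarily of the first type.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
1. Fix an interval $I=[k_*-r,k_*+r]\subset(k_1,k_2)$ with $r>0$. Put
$T=[0,k_1]$ if $\sigma=+$, and $T=[-2k_2,-k_2]$ if $\sigma=-$. By
Lemma~\ref{l:angle}, each point of $E=\{k\in I:M(k)\in T\}$ lies between
the states $k_+$ and $k_-$ of one of the triples, and this triple lies
in $(k_1,k_2)$. There are $O(1/h)$ triples, so it suffices to prove
\begin{equation}\label{e:measure}
|E|=\int_T\ \sum_{k\in I,\ M(k)=t}\frac{dt}{M'(k)}
\ge\frac{h^2}Ce^{-(2S(k_2)+\eps/2)/h}.
\end{equation}

Fix $x_1\in(x_*(k_2),B)$ with
$\Lambda_{0,x_1}(k_2)\le S(k_2)+\eps/8$. There is a Lebesgue point
$x_0\in(0,x_1)$ of $V$ with $V(x_0)+k_2^2<0$. Take
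$\chi\in C_c^\infty(\mathbb R)$ with $L^2$ norm $1$, and put
$$
g=\ell^{-1/2}\chi\big((x-x_0)/\ell\big)e^{i\xi x/h},\qquad
\xi^2=-V(x_0)-k_*^2.
$$
If $\ell$ is fixed small enough, then $\supp g\subset(0,x_1)$ and
$\|(P(h)+k_*^2)g\|\le rk_*/2$ for small $h$.

For $t\in T$, consider $P(h)$ on $[0,B]$ with the condition
$hu_x+tu=0$ at the origin. Its negative eigenvalues are the numbers
$-k^2$ with $M(k)=t$. Those with $k\in I$ number $O(1/h)$, and all other
eigenvalues are at distance at least $rk_*$ from $-k_*^2$. Expanding $g$
in eigenfunctions, we find a normalized one, $\psi$, with $k\in I$ and
$|\langle g,\psi\rangle|^2\ge h/C$. Then $\int_0^{x_1}\psi^2\ge h/C$,
and Lemma~\ref{l:growth} gives
$\psi(0)^2\ge C^{-1}he^{-(2S(k_2)+\eps/2)/h}$. Since
$1/M'(k)=h\psi(0)^2/(2k)$, this proves \eqref{e:measure}.

2. Let $y$ be the right endpoint of $\{V<-k^2\}$, or $y=0$ if this set
is empty. Then $\Lambda_{0,y}(k)\le S(k)$, and $\phi^2$ is nonincreasing
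on $[y,B]$. Lemma~\ref{l:growth} and \eqref{e:speed} give
$\Theta'(k)\le ke^{(2S(k)+\eps/2)/h}$ for $0<k\le K$. On the other hand,
$\Theta(k_-)-\Theta(k_+)$ equals $\arctan k_++\arctan k_-$ modulo $\pi$.
With $k=\max(k_+,k_-)$, we obtain
$$
(k_++k_-)/C\le|\Theta(k_-)-\Theta(k_+)|
\le|k_-^2-k_+^2|\,e^{(2S(k)+\eps/2)/h}.\qedhere
$$
\end{proof}

Theorem~\ref{t:general} follows from the next two facts. We write
$\Lambda=\Lambda_{0,B}$.

\begin{lemm}\label{l:weyl}
As $h\to0$, we have $h\log|J_\pm|\to\Lambda$ in
$L^1_{\rm loc}(\mathbb C)$.
\end{lemm}

\begin{lemm}\label{l:good}
Fix $\eps>0$, $t>\kappa$ and a compact interval $I\subset(t,\infty)$,
and put $A=x_*(t)$. There is a union $I_h\subset I$ of $o(1/h)$ disjoint
closed intervals such that $|N_A(k)-k|\ge e^{-\eps/h}$ on $I_h$, and
$I\setminus I_h$ contains $o(1/h)$ bound states.
\end{lemm}

\begin{proof}[Proof of Theorem~\ref{t:general}]
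By Lemma~\ref{l:weyl}, $h$ times the counting measure of the zeros of
$J_\pm$ converges weakly to $\mathfrak m=\Delta\Lambda/(2\pi)$. This
measure has no atoms, since $\Lambda$ is continuous. Hence the number of
states of each kind in $(\kappa,K]$ is at most
$(\mathfrak m([\kappa,K])+o(1))/h$; for Neumann eigenvalues we use
interlacing. Since the zeros of $J_+$ in $\Real k>0$ are real and
simple, a compact interval $I\subset(0,\infty)$ contains at least
$(\mathfrak m(I)-o(1))/h$ bound states.

Removing finitely many points, split $(\kappa,K)$ into open intervals on
each of which the monotone function $S$ varies by at most $\eps/8$. Let
$I$ be a compact subinterval of one of them. Take $t<\min I$ in the same
open interval, and apply Lemma~\ref{l:good} with
$\eps'=\min(\eps/8,S(t)/4)$.

On each component of $I_h$, the continuous function $N_A(k)-k$ has a
constant sign $\sigma$. There, Lemma~\ref{l:mass} and \eqref{e:speed}
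give $\Theta'\ge2ke^{(2S(t)-3\eps')/h}$ whenever
$\Theta\in\Sigma_\sigma(k)$. By Lemma~\ref{l:angle}, all but at most two
bound states of the component belong to disjoint $\eps$-triples inside
it. Thus $I$ contains at least $(\mathfrak m(I)-o(1))/h$ disjoint
$\eps$-triples. We can choose the intervals $I$ so that their total
$\mathfrak m$-measure is arbitrarily close to $\mathfrak m([\kappa,K])$,
which finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:weyl}]
Let $\Omega=\{\Real k>0\}\setminus(0,\mu]$. This set is connected, and
the functions $\Lambda_{x,y}$ are harmonic on it. By
Lemma~\ref{l:growth}, $h\log|J_\pm|\le\Lambda+o(1)$ locally uniformly on
$\mathbb C$. From any sequence $h\to0$, extract a subsequence along
which $h\log|J_\pm|$ converge to limits $U_\pm\le\Lambda$. Each limit is
either $-\infty$ or subharmonic, and in the latter case the convergence
is in $L^1_{\rm loc}$ and almost everywhere. Since $J_+(-k)=J_-(k)$ and
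$\Lambda$ is even, it suffices to show that $U_\pm=\Lambda$ on $\Omega$.

For real $k>\mu$, Lemma~\ref{l:growth} gives
$J_+(k)\ge k\phi(0)\ge e^{(\Lambda(k)-o(1))/h}$. So $U_+(k)=\Lambda(k)$,
and $U_+=\Lambda$ on $\Omega$ by the maximum principle.

Suppose that $w=\Lambda-U_-$ is not identically zero on $\Omega$. Then
it is positive and superharmonic there, or equal to $+\infty$. Let
$\mathcal A=\{2\mu<|k|<3\mu\}$. We claim that
\begin{equation}\label{e:hopf}
w(k)\ge c\Real k\quad\text{on }\mathcal A\cap\Omega
\end{equation}
for some $c>0$. Indeed, $w\ge c_0>0$ on the compact set of $z$ with
$\Real z\ge\mu/4$ and $3\mu/2\le|z|\le4\mu$. If $k\in\mathcal A$ and
$0<\Real k<\mu/4$, put $k'=\mu/2+i\Imag k$. The minimum principle gives
$w(z)\ge c_0\log_2(\mu/(2|z-k'|))$ on the ring $\mu/4<|z-k'|<\mu/2$.
Taking $z=k$ proves \eqref{e:hopf}.

For $0<A\le B$, the function
\begin{equation}\label{e:Phi}
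\Phi(k)=\int_0^Ak\sqrt{1+V/k^2}\,dx
=Ak+\frac1{2k}\int_0^AV\,dx-\frac1{8k^3}\int_0^AV^2\,dx+\cdots
\end{equation}
is odd and holomorphic in $|k|>\mu$, and there
$\Real\Phi=\pm\Lambda_{0,A}$ for $\pm\Real k>0$. Moreover, $\Real\Phi=0$
on the imaginary axis and $|\Phi'|\le CA$ on $\mathcal A$. Therefore
$\Lambda_{0,A}\le CA\Real k$ on $\mathcal A\cap\Omega$. By
\eqref{e:hopf}, we can fix $A$ so small that $w\ge2\Lambda_{0,A}$ on
$\mathcal A\cap\Omega$.

Let $u_\pm$ be the solutions with $u_\pm=1$ and $h\partial_xu_\pm=\pm k$
at $x=0$. Passing to a further subsequence, let $Y$ be the limit of
$h\log|u_-(A,k)|$. By Lemma~\ref{l:growth}, $Y\le\Lambda_{0,A}$ on
$\mathbb C$, with equality for real $k<-\mu$. In particular
$Y\not\equiv-\infty$. Comparing initial data at $x=0$, we find
$$
J_+u_-=J_-u_++2k\phi.
$$
Evaluate this at $x=A$ and bound $u_+$ and $\phi$ by
Lemma~\ref{l:growth}. In the limit,
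$$
\Lambda+Y\le\max(\Lambda-w+\Lambda_{0,A},\ \Lambda-\Lambda_{0,A})
\quad\text{a.e.\ on }\Omega.
$$
Thus $Y\le-\Lambda_{0,A}$ a.e.\ on the right half of $\mathcal A$, while
$Y\le\Lambda_{0,A}$ on the left half. So the subharmonic function
$Y+\Real\Phi$ is nonpositive on $\mathcal A$. It vanishes at
$k=-5\mu/2$, and hence on all of $\mathcal A$.

As $\Phi$ is odd, the mean of $Y$ over the circle $|k|=r$ is zero for
all $r\in(2\mu,3\mu)$. By Jensen's formula, $Y$ is harmonic in the disc
$|k|<3\mu$. Then $\Phi$ extends holomorphically to this disc, so
\eqref{e:Phi} contains no negative powers of $k$. This gives
$\int_0^AV^2=0$, contradicting \eqref{e:origin}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:good}]
We first show that bound states cannot cluster too much. The argument is
akin to the proof of log-H\"older continuity of the density of states in
\cite{CS}. Let $b_1,\dots,b_n$ be all the bound states, so $n\le C/h$,
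and write $J_+(k)=g(k)\prod_i(k-b_i)$. On the circle $|k|=\mu+1$ we have
$|g|\le|J_+|\le e^{C/h}$, so $|g|\le e^{C/h}$ inside it. By
\eqref{e:simple} and Lemma~\ref{l:growth}, $|J_+'(b_j)|\ge e^{-C/h}$.
Hence $\prod_{i\ne j}|b_i-b_j|\ge e^{-C/h}$. If $\zeta\in\mathbb C$ and
$b_j$ is a bound state nearest to $\zeta$, then
$|b_i-b_j|\le2|b_i-\zeta|$. As also $|b_i-b_j|\le\mu$, we conclude that
\begin{equation}\label{e:cluster}
\sum_{i\ne j}\log^+\frac1{|b_i-\zeta|}\le\frac Ch.
\end{equation}

Now let $\tilde\phi$ and $\tilde J_-$ correspond to the problem on
$(-\infty,A]$ with the Dirichlet condition at $A$. Then
$N_A(k)-k=\tilde J_-(k)/\tilde\phi(0,k)$ on $I$. Fix an open disc
$D\supset I$ whose closure lies in the half-plane $\Real k>t$. In this
half-plane $\Lambda_{0,A}$ is harmonic. By Lemma~\ref{l:weyl},
$\tilde J_-$ has $\nu=o(1/h)$ zeros in $D$, counted with multiplicity.
Let $p$ be the monic polynomial with these zeros; then $h\log|p|\to0$ in
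$L^1(D)$. The harmonic functions $h\log|\tilde J_-/p|$ therefore
converge to $\Lambda_{0,A}$ in $L^1(D)$, and so uniformly on $I$.
Bounding $\tilde\phi(0,k)$ by Lemma~\ref{l:growth}, we get
$$
|N_A(k)-k|\ge e^{-o(1)/h}|p(k)|\quad\text{on }I.
$$
Put $I_h=\{k\in I:|p(k)|\ge e^{-\eps/(2h)}\}$. It has at most $\nu+1$
components, since $|p|^2$ is a polynomial of degree $2\nu$ on
$\mathbb R$.

For each zero $\zeta$ of $p$, mark a bound state nearest to it. Every
bound state $b\in I\setminus I_h$ satisfies
$\sum_\zeta\log^+|b-\zeta|^{-1}\ge\eps/(2h)$. Summing over the unmarked
ones and using \eqref{e:cluster}, we see that $I\setminus I_h$ contains
at most $\nu+2C\nu/\eps=o(1/h)$ bound states.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:example}]
Take $B=4$ and a smooth $V_0$ with $V_0=0$ for $x\le2$, $V_0'<0$ on
$(2,3)$, and $V_0=-9$ on $[3,4]$. We construct
$V=V_0+\sum_{j\ge1}W_j$, where $W_j\ne0$ is smooth, supported in
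$[20^{-j},2\cdot20^{-j}]$, and $\|W_j\|_{C^j}\le2^{-j}/4$. Then $V$ is
smooth, \eqref{e:origin} holds, and $S\ge1$ on $[1,2]$. Suppose that
$V_{j-1}=V_0+W_1+\dots+W_{j-1}$ has been chosen. Put $\ell=20^{-j}$, so
that $V_{j-1}=0$ for $x\le20\ell$. In what follows $j$ is fixed and
$h\to0$.

\emph{Step 1: the perturbation.} Extend $V_{j-1}$ evenly across $x=B$.
At the energies $-k^2$, $3/4\le k\le5/2$, the extension has a single
well with nondegenerate turning points. By the Bohr--Sommerfeld rule
\cite{HR,Y}, its eigenvalues in this range are given by
$$
\int_{\mathbb R}\Real\sqrt{-V_{j-1}-k^2}\,dx
=\pi h(m+\tfrac12)+O(h^2),\qquad m\in\mathbb Z,
$$
and every second one belongs to the half-line problem. The left side
depends only on $V_0$ and is smooth in $k$ with nonzero derivative.
Hence there is $\delta\in(0,1)$, independent of $j$, with the following
property for small $h$. Writing $d=\delta h$, the bound states of
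$V_{j-1}$ in $[3/4,5/2]$ are at least $20d$ apart, and at least
$\delta/h$ of them lie in $[5/4,7/4]$.

Choose $n=\lceil\omega(h)/h\rceil=o(1/h)$ of the latter,
$b_1<\dots<b_n$, and put $y_i=b_i+10d$. For $t$ in the cube
$\mathcal C=\prod_i[b_i-d,b_i+d]$, define
$$
p_t(k)=\prod_{i=1}^n(k-t_i)(k-y_i),\qquad
W_t=e^{-10\ell/h}\,p_t(h\partial_x/2)\chi.
$$
Here $\chi\ge0$ is a cutoff of Ehrenpreis type: it is smooth, supported
in $[\ell,2\ell]$, has integral $1$, and satisfies
$|\chi^{(m)}|\le C(C(2n+j))^m$ for $m\le2n+j$. To obtain it, convolve a
fixed bump of width $\ell/2$ with $2n+j$ bumps of width
$\ell/(2(2n+j))$. Since $nh\to0$,
\begin{equation}\label{e:Wsmall}
\|W_t\|_{C^j}\le C3^{2n}h^{-j}e^{-10\ell/h}=e^{-(10\ell-o(1))/h}.
\end{equation}
By the min-max principle, the bound states in $[1,2]$ move by an
exponentially small amount when $W_t$ is added to $V_{j-1}$. Let
$b_i(t)$ be the one that comes from $b_i$.

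Integration by parts gives
$$
R_t(k):=\frac1{2kh}\int W_te^{-2kx/h}\,dx
=\frac{e^{-10\ell/h}}{2kh}\,p_t(k)\int\chi e^{-2kx/h}\,dx.
$$
From now on let $1\le\Real k\le2$ and $|\Imag k|\le5d$. The last
integral then has real part at least $\frac12e^{-8\ell/h}$. The zeros of
$p_t$ are at least $9d$ apart. So if $k$ is at distance at least $d/2$
from them, then $|p_t(k)|\ge(2n)!\,(d/2)^{2n}\ge(nd/e)^{2n}
=e^{-o(1)/h}$, and
\begin{equation}\label{e:born}
|R_t(k)|\ge e^{-(18\ell+o(1))/h}.
\end{equation}

\emph{Step 2: the reflection coefficient.} For the potential
$V_{j-1}+W_t$, put
$$
\rho(x,k)=\frac{h\phi_x+k\phi}{h\phi_x-k\phi},\qquad\text{so that}\quad
h\rho_x=2k\rho-\frac{V_{j-1}+W_t}{2k}(1-\rho)^2.
$$
The function $\rho(0,k)=J_-/J_+$ has poles at the bound states and zeros
at the antibound states. We claim that, if $k$ is at distance at least
$d$ from the bound states of $V_{j-1}$, then
\begin{equation}\label{e:approx}
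|\rho(0,k)-R_t(k)|\le e^{-(20\ell-o(1))/h}.
\end{equation}

Let $G_k$ be the kernel of $(-h^2\partial_x^2+V_{j-1}+k^2)^{-1}$ at the
point $(20\ell,20\ell)$. Then $\rho(20\ell,k)=1-2khG_k$. By the spectral
theorem, $G_k$ is the integral of $(E+k^2)^{-1}$ against a positive
measure on the spectrum. There $|E+k^2|\ge h(E+16)/C$. Moreover
$G_4\le1/(4h)$, because $\phi$ is positive and decreasing for $k=4$.
Hence $|\rho(20\ell,k)|\le C/h$, and
$|\rho(2\ell,k)|\le Ch^{-1}e^{-36\ell/h}$.

For $0\le x\le2\ell$ we have
$$
\rho(x)=e^{-2k(2\ell-x)/h}\rho(2\ell)
+\frac1{2kh}\int_x^{2\ell}e^{-2k(y-x)/h}W_t(1-\rho)^2\,dy.
$$
As long as $|\rho|\le1$, this gives
$|\rho|\le|\rho(2\ell)|+\|W_t\|_\infty$. By continuity this bound holds
on all of $[0,2\ell]$. Inserting it back into the integral and using
\eqref{e:Wsmall} proves \eqref{e:approx}.

\emph{Step 3: choice of $t$.} In the disc $|k-b_i|\le5d$ we can write
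\begin{equation}\label{e:pole}
\rho(0,k)=g_i(k)-\frac{r_i}{k-b_i(t)},\qquad
r_i=\frac{2b_i(t)}{1+M'(b_i(t))}>0,
\end{equation}
with $g_i$ holomorphic and real on the real axis. Cauchy's formula on
the boundary circle and \eqref{e:approx} give
$|g_i-R_t|\le e^{-(20\ell-o(1))/h}$ for $|k-b_i|\le4d$. Apply
\eqref{e:born} and Rouch\'e's theorem on the circles $|k-b_i|=4d$ and
$|k-t_i|=d/2$. We find that $g_i$ has exactly one zero $z_i(t)$ in
$|k-b_i|\le4d$, and that $|z_i(t)-t_i|<d/2$. This zero is real and
depends continuously on $t$. Like $p_t$ at $t_i$, the function $g_i$
changes sign there from positive to negative.

The continuous map $t\mapsto(t_i-z_i(t)+b_i(t))_i$ sends $\mathcal C$ to
itself. By Brouwer's theorem there is $t$ with $z_i(t)=b_i(t)$ for all
$i$. For this $t$, both terms of \eqref{e:pole} are positive to the left
of $b_i(t)$ and negative to the right. So $[b_i-4d,b_i+4d]$ contains no
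antibound state. On the other hand, by \eqref{e:born} and
\eqref{e:approx}, $\rho(0,k)$ has opposite signs at $y_i\pm d$, and it
has no pole in $[y_i-4d,y_i+4d]$. Altogether, for each $i$:
\begin{itemize}
\item $J_+$ has opposite signs at $b_i\pm d$, and $J_-\ne0$ on
$[b_i-4d,b_i+4d]$;
\item $J_-$ has opposite signs at $y_i\pm d$, and $J_+\ne0$ on
$[y_i-4d,y_i+4d]$.
\end{itemize}

Fix such an $h=h_j<1/j$ and put $W_j=W_t$. For this value of $h$, the
two properties persist under all perturbations of the potential of
supremum norm at most some $\eta_j>0$. By \eqref{e:Wsmall}, we can
choose each $h_j$ so small that
$\|W_j\|_{C^j}\le2^{-j}\min(1/4,\eta_1,\dots,\eta_{j-1})$. Then $V$ has
both properties for every $j$, and the theorem holds with $c=3\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:line}]
For $\tau=\pm$, let $\phi^\tau$ be the solution with data $(1,-\tau k)$
at $B$, and let $J_{+\tau},J_{-\tau},\Theta^\tau$ be the functions
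$J_+,J_-,\Theta$ built from it. Bound and antibound states are the
positive zeros of $J_{++}$ and of $J_{--}(k)=J_{++}(-k)$. The reflection
$x\mapsto B-x$ exchanges the two indices. Formula \eqref{e:speed}
becomes
$$
(\Theta^\tau)'=\frac1{L(\phi^\tau)(0)^2}
\Big(\frac{2k}h\int_0^B(\phi^\tau)^2\,dx+\tau\Big).
$$

Let $I\subset(\hat\kappa,\infty)$ be an interval on which the hypothesis
$\sigma(N_A-k)\ge e^{-\eps'/h}$ of Lemma~\ref{l:mass} holds at both
ends of $[0,B]$. Each end has its own $\sigma$ and $A$, and $\eps'$ is
small. At the right end $\phi^-$ satisfies the antibound condition, so
the reflected lemma gives $kh^{-1}\int(\phi^-)^2\ge1$. Thus, for both
values of $\tau$, the derivative $(\Theta^\tau)'$ is at least half of
the expression in \eqref{e:speed}. Lemmas~\ref{l:mass} and~\ref{l:angle}
applied to $\phi^-$ match the zeros of $J_{--}$ in $I$ with those of
$J_{+-}$. Applied after reflection, with $\tau=+$, they match the zeros
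of $J_{+-}$ with those of $J_{++}$. Composing, we pair all bound and
antibound states in $I$ except at most four of each kind, which are
exponentially close to the endpoints of $I$. The distance within a pair
is at most the sum of the lengths of the two components involved.

If $V$ keeps a sign near each end, Lemma~\ref{l:edge} lets us take
$I=[c',\mu+1]$ and $A=x_*(k)$, as in the proof of Theorem~\ref{t:sign}.
It remains to exclude antibound states $k>\mu$. For these, $u^2$ is
convex on $[0,B]$, and after a reflection its minimum lies in $[B/2,B]$.
Then $u/u(0)$ is nonnegative and nonincreasing on $[0,B/2]$, which
contradicts part~1 of Lemma~\ref{l:edge}.

For general $V$, the proof of Lemma~\ref{l:weyl} with $\phi=\phi^+$
shows that $h\log|J_{++}|$ and $h\log|J_{-+}|$ tend to $\Lambda$ in
$L^1_{\rm loc}(\Omega)$. By reflection, so does $h\log|J_{+-}|$. The
Wronskian of $\phi^+$ and $\phi^-$ is constant, which gives
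$$
J_{++}J_{--}=J_{+-}J_{-+}-4k^2.
$$
Since $\Lambda>0$ on $\Omega$, it follows that $h\log|J_{--}|\to\Lambda$
locally in measure on $\Omega$. By compactness,
$h\log|J_{\pm\pm}|\to\Lambda$ in $L^1_{\rm loc}(\mathbb C)$. The proof
of \eqref{e:cluster} applies unchanged to $J_{++}$. So
Lemma~\ref{l:good} holds at both ends for the bound states of the
whole-line problem. The intersection of the two sets $I_h$ consists of
$o(1/h)$ intervals, on each of which the pairing above applies. The
counting argument in the proof of Theorem~\ref{t:general} completes the
proof.
\end{proof}

\end{document}
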